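\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\NN{\mathbb{N}}
\newcommand\FF{\mathbb{F}}
\newcommand\Sp{\mathbb{S}}
\newcommand\XX{\mathfrak{X}}
\newcommand\MM{\mathcal{M}}
\newcommand\OO{\mathcal{O}}
\newcommand\KK{\mathbf{K}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[The Range of the $K$-Theory of Boundary Quotients]{The Range of the $K$-Theory of Boundary Quotients of Quasi-Lattice Ordered Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisp and Laca attached a boundary quotient $C^*_Q(G,P)$ to every quasi-lattice ordered group. For right-angled Artin groups Ivanov showed that its $K$-theory is governed by Euler characteristics. We prove that for general $(G,P)$ there is no restriction on the $K$-groups: every UCT Kirchberg algebra is stably isomorphic to the boundary quotient of a pair with nuclear Toeplitz algebra. Up to isomorphism we obtain all unital ones with torsion $\KK_0$, and all unital ones with finitely generated $K$-theory, except possibly when $[1]_0$ has infinite order and $\KK_1$ is finite. On the other hand, Adams operations show that some unital UCT Kirchberg algebras do not occur. We also determine the possible orders of $[1]_0$ for a given Euler characteristic.
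\end{abstract}

\maketitle

\section{Introduction}

Quasi-lattice ordered groups were introduced by Nica \cite{N92} as a common setting for the Toeplitz algebra and the Toeplitz--Cuntz algebras. Their $C^*$-algebras were analysed by Laca and Raeburn \cite{LR96} and by Crisp and Laca \cite{CL02}. In \cite{CL07} Crisp and Laca studied the boundary quotient, which is the analogue of the Cuntz algebra. For right-angled Artin groups they conjectured that the order of its unit in $\KK_0$ is an Euler characteristic. Ivanov \cite{I10} proved this and classified the algebras. We ask which algebras arise from arbitrary quasi-lattice orders, and what becomes of the formula for the unit.

All groups will be countable, and Kirchberg algebras are understood to satisfy the Universal Coefficient Theorem. Let $P$ be a submonoid of $G$ with $P\cap P^{-1}=\{e\}$, and write $g\le h$ if $g^{-1}h\in P$. The pair $(G,P)$ is \emph{quasi-lattice ordered} if each nonempty set $P\cap gP$ has the form $pP$. Two elements with an upper bound then have a least one, $g\vee h$.

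Let $\Omega\subset\{0,1\}^G$ be the locally compact space of nonempty, hereditary, directed subsets of $G$. The \emph{principal} points $\{h\mid h\le g\}$ are dense in it. The sets $[g]=\{\omega\mid g\in\omega\}$ are compact and open, and their indicator functions form a basis of $C_c(\Omega,\ZZ)$. The \emph{boundary} $Z$ is the closure of the set of maximal elements of $\Omega$. The Toeplitz algebra $C^*(G,P)$ and the boundary quotient $C^*_Q(G,P)$ are the full corners of $C_0(\Omega)\rtimes G$ and $C_0(Z)\rtimes G$ determined by $[e]$. Each is nuclear exactly when the corresponding action is amenable \cite{AD87}. We call $(G,P)$ \emph{nuclear} if $C^*(G,P)$ is. We need two known results.

\begin{thm}[\cite{CL07}; \cite{L13}, Section 7]\label{thm:kirch}
If $P\ne\{e\}$ and the action of $G$ on $Z$ is amenable and topologically free, then $C^*_Q(G,P)$ is a unital Kirchberg algebra.
\end{thm}

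For a finite graph $\Gamma$, let $A_\Gamma$ be its right-angled Artin group. Put $\chi(\Gamma)=\sum_\sigma(-1)^{|\sigma|}$, where $\sigma$ runs over all cliques, including the empty one.

\begin{thm}[\cite{CL02}, \cite{CL07}, \cite{I10}]\label{thm:raag}
The pair $(A_\Gamma,A_\Gamma^+)$ is quasi-lattice ordered. If $p,q\in A_\Gamma^+$ have an upper bound, the multiplicity of a vertex in $p\vee q$ is the larger of its multiplicities in $p$ and $q$. If $\Gamma$ has at least two vertices and its opposite graph is connected, then $\Omega\setminus Z$ is the discrete set of principal points, and the boundary quotient is $\OO_{1+|\chi(\Gamma)|}$.
\end{thm}

Here $\OO_1$ is the Kirchberg algebra with $(\KK_0,[1]_0,\KK_1)=(\ZZ,1,\ZZ)$.

The Euler characteristic makes sense for any $(G,P)$. A finite $F\subset P$ is a \emph{foundation set} if each $p\in P$ has a common upper bound with some $f\in F$. Equivalently, $[e]\setminus\bigcup_{f\in F}[f]$ misses $Z$. Let $\chi(F)=\sum(-1)^{|\sigma|}$, summed over the subsets $\sigma\subset F$ that have an upper bound. Let $\chi(P)\ge0$ be the greatest common divisor of these numbers. In the last part of Theorem \ref{thm:raag} we have $\chi(P)=|\chi(\Gamma)|$.

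Since \cite{I10}, the $K$-theory of boundary quotients has been computed for particular families, among them Baumslag--Solitar monoids \cite{S12}, one-relator monoids \cite{LOS21} and graphs of monoids \cite{ChL21}. Models for all Kirchberg algebras are known in more flexible classes, such as self-similar graphs \cite{K08,EP17}. Those models take the generators of $\KK_0$ from a large set of vertices. This is not possible here, because the diagonal of $C^*_Q(G,P)$ contributes only the multiples of $[1]_0$.

We first express $\KK_*(C^*_Q(G,P))$ as the complex $K$-homology of a connective spectrum with $\pi_0=\ZZ/\chi(P)$. This restricts the position of the unit. Next we twist right-angled Artin monoids by endomorphisms of an ordered group and show that the resulting spectrum is a mapping cone. Finally we choose the ordered group so that the cone has prescribed $K$-homology. The outcome is Theorem \ref{thm:main}. Every Kirchberg algebra is stably isomorphic to a boundary quotient. A large class of unital ones, including all purely infinite simple Cuntz--Krieger algebras, occur up to isomorphism, but some do not. The order of $[1]_0$ is infinite if $\chi(P)=0$, and otherwise can be any divisor of $\chi(P)$. We do not obtain a complete list of the unital algebras that occur. For example, the case of $M_2(\OO_\infty)$ remains open.

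Several ingredients have precedents. Li \cite{L22} attached connective spectra to ample groupoids. The spectral sequence and the rational splitting in Section 2 are known from work of Proietti and Yamashita \cite{PY20,PY25}, and Deeley \cite{D23} showed that homology need not compute $K$-theory even for principal groupoids. The use of the basis $1_{[g]}$ follows \cite{CEL13}. Proposition \ref{prop:cone} is a twisted form of Ivanov's identity for adding a vertex to a graph. The acyclic groups in Section 4 are McLain groups, as in \cite{B87}.

\section{The Boundary Spectrum and the Position of the Unit}

We write $\Sp$ for the sphere spectrum and $KU$ for complex $K$-theory. For a group $H$ we write $BH$ for the suspension spectrum of its pointed classifying space, and $BH_+=\Sp\vee BH$ for the unpointed version. A subscript $hG$ denotes homotopy orbits.

Let $E$ be a totally disconnected locally compact Hausdorff space. Consider finite families $\mathcal K$ of disjoint nonempty compact open subsets, with $\mathcal K\le\mathcal K'$ if each member of $\mathcal K$ is a union of members of $\mathcal K'$. Let $\Sp(E)$ be the filtered homotopy colimit of the spectra $\prod_{\mathcal K}\Sp$ under the diagonal maps. It is connective, and its homology is $C_c(E,\ZZ)$, concentrated in degree $0$. So equivalences and cofibre sequences of such spectra can be checked on $C_c(-,\ZZ)$. A group acting on $E$ acts on $\Sp(E)$, and an invariant compact open set gives an equivariant map $\Sp\to\Sp(E)$. Define
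$$\XX(G,P)=\Sp(Z)_{hG}.$$
Its homology is $H_*(G;C_c(Z,\ZZ))$. Its \emph{unit} is the element of $\pi_0$ given by $[e]\cap Z$.

\begin{lemma}\label{lemma:pi0}
$\pi_0\XX(G,P)\cong\ZZ/\chi(P)$, and the unit is a generator.
\end{lemma}

\begin{proof}
We have $\pi_0\XX(G,P)=C_c(Z,\ZZ)_G$. This is the quotient of $C_c(\Omega,\ZZ)_G=\ZZ$ by the classes of the compact open sets that miss $Z$. Such a set is a disjoint union of translates of sets $[e]\setminus\bigcup_{f\in F}[f]$, with $F$ a foundation set. By inclusion--exclusion the latter set has class $\chi(F)$.
\end{proof}

\begin{prop}\label{prop:KU}
If $C^*_Q(G,P)$ is nuclear, then $\KK_*(C^*_Q(G,P))\cong KU_*(\XX(G,P))$, and $[1]_0$ corresponds to the image of the unit.
\end{prop}

\begin{proof}
The algebra $C_0(Z)$ is the inductive limit of the algebras $\mathbb C^{\mathcal K}$. The $K$-theory spectrum functor $\KK$ preserves finite products and inductive limits. Hence $\KK(C_0(Z))\simeq KU\wedge\Sp(Z)$, compatibly with the action of $G$.

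The action on $Z$ is amenable, so $G$ satisfies the Baum--Connes conjecture with coefficients in $C_0(Z)$ by \cite{T99} and \cite{CEO03}. By \cite{Kr21} this means that $\KK(C_0(Z)\rtimes G)$ is the homotopy colimit of $G/F\mapsto\KK(C_0(Z)\rtimes F)$ over the orbits with $F$ finite.

A finite subgroup $F$ acts freely on $\Omega$. Indeed, if $F$ fixes $\omega$ and $g\in\omega$, then $Fg$ has a least upper bound. This element of $G$ is fixed by $F$, so $F$ is trivial. It follows that $Z\cong F\times Z_0$ for a clopen set $Z_0$, and therefore $\KK(C_0(Z))_{hF}\to\KK(C_0(Z)\rtimes F)$ is an equivalence. So the functor above is the left Kan extension of its restriction to the free orbit, and its homotopy colimit is $\KK(C_0(Z))_{hG}\simeq KU\wedge\XX(G,P)$.
\end{proof}

\begin{prop}\label{prop:unit}
Suppose that $A=C^*_Q(G,P)$ is nuclear.
\begin{enumerate}
\item If $\chi(P)=0$, then $[1]_0$ has infinite order. Otherwise its order divides $\chi(P)$.
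\item Let $p$ be a prime. If $\chi(P)\neq0$ and $G$ has homological dimension less than $2p-1$, then $\chi(P)$ and the order of $[1]_0$ have the same $p$-part.
\item The group $\KK_0(A)\otimes\ZZ[\frac12]$ has an endomorphism whose fixed space in $\KK_0(A)\otimes\QQ$ is exactly $\QQ[1]_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\XX=\XX(G,P)$. By Proposition \ref{prop:KU},
$$\KK_0(A)\otimes\QQ=\bigoplus_{j\ge0}H_{2j}(\XX;\QQ)\otimes\pi_{-2j}KU.$$
By Lemma \ref{lemma:pi0}, the summand $j=0$ is $(\ZZ/\chi(P))\otimes\QQ$, it is spanned by $[1]_0$, and $\chi(P)[1]_0=0$. This gives (1). The stable Adams operation $\psi^2$ on $KU[\frac12]$ acts on the $j$-th summand by $2^{-j}$, which gives (3).

For (2), the unit map of $KU_{(p)}$ factors through the Adams summand, whose homotopy groups are $\ZZ_{(p)}$ in the degrees divisible by $2p-2$ and zero otherwise. In its Atiyah--Hirzebruch spectral sequence, a differential into $H_0(\XX;\ZZ_{(p)})$ starts in homological degree at least $2p-1$. These groups vanish, so $H_0(\XX;\ZZ_{(p)})$ embeds in $\KK_0(A)_{(p)}$.
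\end{proof}

\begin{remark}\label{rem:no}
Let $\widehat\ZZ_3$ be the $3$-adic integers, let $\theta\in\widehat\ZZ_3$ be irrational, and put $J=(\QQ+\QQ\theta)\cap\widehat\ZZ_3$. This is a $\ZZ[\frac12]$-module of rank two, with $J=\ZZ+3^nJ$ for all $n$ and $\bigcap_n3^nJ=0$. So an endomorphism of $J$ that fixes $1$ is the identity. By Proposition \ref{prop:unit}(3), no nuclear boundary quotient has $(\KK_0,[1]_0)\cong(J,1)$.
\end{remark}

The next lemma lets us ignore simplicity in the constructions that follow.

\begin{lemma}\label{lemma:simple}
Let $(G,P)$ be nuclear, with $G$ infinite. Then there is a nuclear pair $(G',P')$ such that $C^*_Q(G',P')$ is a Kirchberg algebra and $\XX(G',P')\simeq\XX(G,P)$, with the units corresponding.
\end{lemma}

\begin{proof}
Let $\FF$ be the free group on letters $z_k$, $k\in G$, which $G$ permutes by left translation. Put $G'=\FF\rtimes G$ and $P'=\FF^+P$. The bijection $fg\mapsto(f,g)$ identifies the order on $G'$ with the product order. So $(G',P')$ is quasi-lattice ordered and $\Omega'=\Omega_\FF\times\Omega$.

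For $h\in\FF$, the sets $[hz_k]$ are disjoint, and every neighbourhood of the principal point $h$ contains almost all of them. Hence the boundary of $(\FF,\FF^+)$ is all of $\Omega_\FF$, and $Z'=\Omega_\FF\times Z$. The $G$-map $\Sp(Z)\to\Sp(Z')$ given by $K\mapsto[e]\times K$ exhibits $\Sp(Z')$ as induced from $G$ to $G'$, as one sees on $C_c(-,\ZZ)$. This proves the statement about $\XX$.

The algebra $D=C_0(\Omega_\FF)\rtimes\FF$ is stably isomorphic to $\OO_\infty$, and $G$ acts amenably on $\Omega$. Therefore $C_0(\Omega')\rtimes G'=(D\otimes C_0(\Omega))\rtimes G$ is nuclear \cite{AD87}.

Suppose that $fg\ne e$ fixes the principal point $h$ of $\Omega_\FF$. Then $g\neq e$, and $fg$ sends $hz_k$ to $hz_{gk}\ne hz_k$ for every $k$. So the fixed set of $fg$ in $\Omega_\FF$ has empty interior, and the same is then true in $Z'$. Now apply Theorem \ref{thm:kirch}.
\end{proof}

\section{Twisted Right-Angled Artin Monoids and the Mapping Cone Construction}

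Let $H$ be an amenable group with a left-invariant total order and positive cone $H^+$. Let $\Gamma$ be a finite graph with vertex set $S$. For $i=1,\dots,r$ choose
\begin{itemize}
\item a subgroup $H_i\subset H$ of finite index,
\item an injective, order preserving endomorphism $\phi_i$ of $H$,
\item a full subgraph $\Gamma_i\subset\Gamma$, possibly empty.
\end{itemize}
We assume that $|S|\ge2$ and that $\Gamma$ has an isolated vertex lying in no $\Gamma_i$. Let $G$ be the HNN extension of $G_0=A_\Gamma\times H$ with stable letters $x_1,\dots,x_r$ and relations
$$x_i^{-1}\,ah\,x_i=a\,\phi_i(h)\qquad(a\in A_{\Gamma_i},\ h\in H_i).$$

Let $Y$ be the disjoint union of the finite sets $H/H_i$. Form a graph $\Delta$ by adding the vertices $Y$ to $\Gamma$ and joining each $y\in H/H_i$ to the vertices of $\Gamma_i$. Since $\Delta$ has an isolated vertex, its opposite graph is connected. Sending $hH_i$ to $hx_i\phi_i(h)^{-1}$ extends the inclusion of $A_\Gamma$ to a homomorphism $A_\Delta\to G$, which we omit from the notation. In $G$ we have
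\begin{equation}\label{equ:comm}
hs=sh,\qquad hy=(h\cdot y)\,\phi_i(h)\qquad(h\in H,\ s\in S,\ y\in H/H_i).
\end{equation}
Put $Q=A_\Delta^+$. By (\ref{equ:comm}), $T=QH$ and $P=QH^+$ are submonoids of $G$.

\begin{lemma}\label{lemma:ql}
Multiplication $Q\times H\to T$ is bijective, and every nonempty set $T\cap gT$ equals $wT$ for some $w\in Q$. The pair $(G,P)$ is quasi-lattice ordered.
\end{lemma}

\begin{proof}
We use the Bass--Serre tree, with vertex set $G/G_0$ and with an edge $g(A_{\Gamma_i}\times H_i)$ directed from $gG_0$ to $gx_iG_0$. A word in $G_0$ and $Y$ traces a directed path from $G_0$, with one edge for each letter from $Y$. Directed paths are geodesics.

\emph{Step 1.} Let $Q^\circ\subset A_\Delta$ be the monoid generated by $A_\Gamma$ and $Y$. We claim that $Q^\circ\times H\to G$ is injective. Suppose that $q=q'h$ in $G$, where $q=a_0y_1a_1\cdots y_na_n$ and $q'=a_0'y_1'a_1'\cdots y'_ma'_m$. The two paths coincide, so $m=n$. If $n=0$, the claim holds because $G_0$ embeds in $G$. Otherwise equality of the first edges gives $y_1=y_1'\in H/H_i$ and $a_0^{-1}a_0'\in A_{\Gamma_i}$ for some $i$. This element commutes with $y_1$ in $A_\Delta$. So we can cancel $a_0y_1$ and use induction on $n$.

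\emph{Step 2.} Let $g=ah\in G_0$. Then $gT=aT$, and Step 1 gives $T\cap gT=(Q\cap aQ)H$, with the intersection taken in $A_\Delta$. By Theorem \ref{thm:raag} this is empty or of the form $wT$.

\emph{Step 3.} Let $v$ be a coset of $G_0$ that meets $T$, and choose $q_v\in Q\cap v$ of minimal length. We claim that $T\cap v\subset q_vT$. By Step 1, $T\cap v=(Q\cap q_vA_\Gamma)H$. No positive word for $q_v$ ends in a letter from $S$. By the normal form theorem for $A_\Delta$ \cite{G90}, the word $q_va$ is then reduced for every reduced word $a$ of $A_\Gamma$. So it represents an element of $Q$ only if $a$ is positive, which proves the claim.

\emph{Step 4.} Let $g\in G$ and $t\in T\cap gT$. There are directed paths to $tG_0$ from both $G_0$ and $gG_0$. Let $v$ be the vertex at which they merge. All edges of the geodesic between $G_0$ and $gG_0$ point towards $v$, so $v$ does not depend on $t$. By Step 3, $t\in q_vT$ and $g^{-1}t\in q_{g^{-1}v}T$. Therefore
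$$T\cap gT=q_v(T\cap g_0T),\qquad\text{where } g_0=q_v^{-1}g\,q_{g^{-1}v}\in G_0 .$$
By Step 2 this equals $wT$ with $w\in Q$.

\emph{Step 5.} Write $g^{-1}w=w'h^{-1}$ with $w'\in Q$ and $h\in H$. By Step 1, $P\cap wT=wP$ and $P\cap w'T=w'P$. Hence
$$P\cap gP=wP\cap gw'P=w(P\cap hP).$$
This is $whP$ if $h\in H^+$, and $wP$ otherwise. Finally, counting letters from $S\cup Y$ shows that $P\cap P^{-1}=H^+\cap(H^+)^{-1}=\{e\}$.
\end{proof}

\begin{lemma}\label{lemma:nuc}
The pair $(G,P)$ is nuclear.
\end{lemma}

\begin{proof}
We use the controlled map argument of \cite{LR96}. Let $\mu:G\to\ZZ^{|S|+r}$ be the homomorphism that kills $H$ and counts each letter of $S$ and the letters from each $H/H_i$.

Suppose that $q,q'\in Q$ have an upper bound. No two letters of $Y$ commute, so the subword of $Y$-letters of one of $q,q'$ is a prefix of that of the other. Theorem \ref{thm:raag} then shows that $\mu(q\vee q')$ is the coordinatewise maximum $\mu(q)\vee\mu(q')$. In particular $\mu(q)=\mu(q')$ forces $q=q\vee q'=q'$. By the proof of Lemma \ref{lemma:ql}, elements $qh$ and $q'h'$ of $P$ have an upper bound exactly when $q$ and $q'$ do, and their join lies in $(q\vee q')H^+$.

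The algebra $C^*(G,P)$ is the closed span of the elements $V_pV_{p'}^*$, where the $V_p$ are its generating isometries. The torus dual to $\ZZ^{|S|+r}$ acts on it through $\mu$. The fixed point algebra is the closed span of the spaces
$$D_m=\overline{\operatorname{span}}\{V_pV_{p'}^*\mid\mu(p)=\mu(p')=m\}.$$
The algebra $D_0$ is a quotient of $C^*(H,H^+)$, which is nuclear because $H$ is amenable. The finitely many isometries $V_q$ with $q\in Q$ and $\mu(q)=m$ have orthogonal ranges, so $D_m$ is a matrix algebra over $D_0$. Also $D_mD_n\subset D_{m\vee n}$. Hence the sum of the $D_m$ over a finite $\vee$-closed set is an iterated extension of nuclear algebras. So the fixed point algebra is nuclear, and then $C^*(G,P)$ is nuclear by \cite[Theorem 4.5.2]{BO08}.
\end{proof}

Let $\tau_i:BH_+\to BH_+$ be the transfer to $(BH_i)_+$ followed by the map induced by inclusion.

\begin{prop}\label{prop:cone}
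The spectrum $\XX(G,P)$ is the mapping cone of
$$\chi(\Gamma)-\sum_{i=1}^r\chi(\Gamma_i)\,(B\phi_i)_+\circ\tau_i\ :\ BH_+\longrightarrow BH_+ .$$
Its unit comes from the summand $\Sp$ of the target.
\end{prop}

\begin{proof}
Order $G/H$ by $gH\le g'H$ if $g^{-1}g'\in T$. By Lemma \ref{lemma:ql}, bounded pairs have joins, and the elements above $H$ form a copy of $Q$. Let $\Omega_H$ be the space of nonempty, hereditary, directed subsets of $G/H$, with its compact open sets $[gH]$.

Since $H$ is totally ordered, the preimage in $G$ of a point of $\Omega_H$ is directed. Thus $\Omega_H$ is identified with the closed set $\{\omega\in\Omega\mid\omega H=\omega\}$. Every $\omega\in\Omega$ is contained in $\omega T^{-1}\in\Omega_H$, so the two spaces have the same maximal elements. Theorem \ref{thm:raag}, applied to $\Delta$, shows that $\Omega_H\setminus Z$ is the discrete orbit $G/H$ of the principal point $\omega_0$ at $H$. This gives a cofibre sequence
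$$\Sp(G/H)\longrightarrow\Sp(\Omega_H)\longrightarrow\Sp(Z).$$
The indicator functions of the sets $[gH]$ form a basis of $C_c(\Omega_H,\ZZ)$. So the $H$-invariant set $[H]$ induces a second $G$-map $\Sp(G/H)\to\Sp(\Omega_H)$, and this one is an equivalence. We use it to identify $\Sp(\Omega_H)_{hG}$ with $BH_+$.

A compact open set $K\subset\Omega_H$ invariant under a subgroup $H'\subset H$ now gives a map $\langle K\rangle:BH'_+\to BH_+$. The cofibre sequence says that $\XX(G,P)$ is the cone of $\langle\{\omega_0\}\rangle$, with the stated unit. The following properties are immediate from the definitions.
\begin{enumerate}
\item[(a)] $\langle K\rangle$ is additive over disjoint unions of $H'$-invariant sets.
\item[(b)] If $g^{-1}H'g\subset H$, then $\langle[gH]\rangle$ is induced by $h\mapsto g^{-1}hg$.
\item[(c)] If $H'$ has finite index and the sets $hK$, $h\in H/H'$, are disjoint, then their union gives the transfer $BH_+\to BH'_+$ followed by $\langle K\rangle$.
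\end{enumerate}
Let $K$ be the complement in $[H]$ of the sets $[sH]$, $s\in S$, and let $K_i$ be the complement in $[H]$ of the sets $[sH]$, $s\in\Gamma_i$. For $y\in H/H_i$ we have $K\cap[yH]=yK_i$, and the sets $[yH]$, $y\in Y$, are disjoint. Therefore
$$K=\{\omega_0\}\ \sqcup\ \bigsqcup_{i=1}^r\ \bigsqcup_{h\in H/H_i}h\,x_iK_i .$$
The group $A_\Gamma$ centralizes $H$. So inclusion--exclusion over cliques, with (a) and (b), gives $\langle K\rangle=\chi(\Gamma)$ and $\langle x_iK_i\rangle=\chi(\Gamma_i)\,B(\phi_i|_{H_i})_+$. The formula now follows from (a) and (c).
\end{proof}

\section{The Realization of Prescribed $K$-Theory}

We first remove the requirements that $H$ be ordered and that the $\phi_i$ be injective. Let $I=[0,1]\cap\QQ$. For $J\subset I$, let $\MM(J)$ be the group of upper unitriangular integer matrices indexed by $J$ with finitely many nonzero entries off the diagonal. Put $\MM=\MM(I)$. The next lemma is known (compare \cite{B87,Su81}), and we include a proof for convenience.

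\begin{lemma}\label{lemma:acyclic}
The group $\MM$ is acyclic.
\end{lemma}

\begin{proof}
Take coefficients in a field and assume that $H_j(\MM)=0$ for $0<j<k$. A class in $H_k(\MM)$ comes from some $\MM(J\cup\{n\})$, where $J$ is finite and lies below $n$. Write the elements of this group as $(g,c)$, with $g\in\MM(J)$ and last column $c$.

Choose a rational $\varepsilon>0$ such that $J'=J+\varepsilon$ is disjoint from $J$ and lies below $n$. Let $\iota$ be the inclusion into $\MM$, let $\iota_0(g,c)=\iota(g,0)$, and let $\iota'$ be the copy of $\iota$ on $J'\cup\{n\}$. Enlarge $J$ and $J'$ to disjoint sets $I_1,I_2$ below $n$ such that each $I_l\cup\{n\}$ is order isomorphic to $I$. The groups $\MM(I_l\cup\{n\})$ are commuting copies of $\MM$. By the K\"unneth formula, the pointwise products $\iota\cdot\iota'$ and $\iota_0\cdot\iota'$ induce $\iota_*+\iota'_*$ and $(\iota_0)_*+\iota'_*$ on $H_k$.

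These two products are conjugate by $1+\sum_{j\in J}e_{j,j+\varepsilon}$. Hence $\iota_*=(\iota_0)_*$, and the class comes from $\MM(J)$. By induction on the size of the index set, it is zero.
\end{proof}

For a prime $p$, let $C_p$ be the cyclic group of order $p$. Let $\MM_p\supset\MM$ be the group obtained by allowing the $(0,1)$-entry to lie in $\frac1p\ZZ$. Then $\MM_p/\MM=C_p$. Multiplying the off-diagonal part of the last column by $j\in\ZZ$ is an endomorphism of $\MM_p$ that lifts multiplication by $j$ on $C_p$. For $j=p$ it embeds $\MM_p$ in $\MM$.

Fix a finite set $\Pi$ of primes. Call an abelian group $L$ \emph{admissible} if it is a countable direct sum of cyclic groups $\langle b\rangle$, each infinite or of order in $\Pi$. We refer to the elements $b$ as its generators.

\begin{lemma}\label{lemma:finite}
Let $L$ be admissible. For $i=1,\dots,r$ let $c_i\in\ZZ$, let $\theta_i$ be an endomorphism of $L$, and let $\tau_i$ be associated with a subgroup $L_i$ of finite index. Then the cone of $1-\sum_ic_i\,(B\theta_i)_+\circ\tau_i$ on $BL_+$, with its unit, is $\XX(G,P)$ for a nuclear pair with $G$ infinite.
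\end{lemma}

\begin{proof}
Let $V$ be obtained from $L$ by replacing each summand $C_p$ with $\MM_p$. We claim that every endomorphism of $L$ lifts to $V$. Components with source $\ZZ$ lift into the centre of $V$. For each generator $b$ of finite order choose an order embedding $I\to I$ that fixes $0$ and $1$, in such a way that the images meet only in $\{0,1\}$. The resulting self-embeddings of $\MM_p$ induce the identity on $C_p$ and have commuting images. Lift a nonzero component $j:\langle b\rangle\to\langle b'\rangle$ by scaling the last column by $j$ and then applying the embedding attached to $b$. Lift zero components trivially. These lifts combine to an endomorphism of $V$. Let $\tilde\theta_i$ be a lift of $\theta_i$.

The group $V$ embeds in $W=\bigoplus_\NN\MM$. The latter is torsion-free and locally nilpotent, so it has an invariant total order, which we restrict to $V$. Put $H=V\times\bigoplus_{j\ge1}W$, ordered by the last nontrivial coordinate, and define
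$$\phi_i(v,w_1,w_2,\dots)=(\tilde\theta_i(v),v,w_1,w_2,\dots).$$
Then $H$ is amenable, and each $\phi_i$ is injective and order preserving. The projection $H\to L$ intertwines $\phi_i$ with $\theta_i$. Its kernel is acyclic by Lemma \ref{lemma:acyclic}, so $BH_+\simeq BL_+$. Let $H_i$ be the preimage of $L_i$. The transfers then correspond as well.

Adding an isolated vertex to a graph lowers $\chi$ by $1$, and adding a disjoint complete bipartite graph $K_{2,3}$ raises it by $1$. So we can choose $\Gamma_i$ with $\chi(\Gamma_i)=c_i$. We can also add components to their disjoint union, including at least two isolated vertices, to obtain $\Gamma$ with $\chi(\Gamma)=1$. Now apply the results of Section 3.
\end{proof}

To reach groups that are not finitely generated we need infinite sums. For admissible $L$ we have the stable splitting
\begin{equation}\label{equ:split}
BL\simeq\bigvee_F\ \bigwedge_{b\in F}B\langle b\rangle,
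\end{equation}
where $F$ runs over the nonempty finite sets of generators. Call a family of homomorphisms out of $L$ \emph{locally finite} if each generator is killed by almost all of them. The induced maps out of $BL$ can then be added, because the sum is finite on each summand of (\ref{equ:split}). Let $t_p:BC_p\to\Sp$ be the restriction of the transfer $(BC_p)_+\to\Sp$.

\begin{lemma}\label{lemma:infinite}
Let $L$ be admissible. Let $\theta_n:L\to L$ and $\lambda_n:L\to C_{p_n}$, $p_n\in\Pi$, be locally finite sequences of homomorphisms. For integers $a,c_n,d_n$ put
$$\delta=1-\sum_nc_n\,B\theta_n,\qquad\alpha=\sum_nd_n\,t_{p_n}\circ B\lambda_n .$$
Then the cone of $\left(\begin{smallmatrix}a&\alpha\\0&\delta\end{smallmatrix}\right)$ on $\Sp\vee BL$, with its unit, is $\XX(G,P)$ for a nuclear pair with $G$ infinite.
\end{lemma}

\begin{proof}
Suppose first that the sums are finite. We have $(B\theta)_+=1\vee B\theta$, and $(B0)_+$ is the projection onto $\Sp$. If $\tau$ is associated with the kernel of a nonzero $\lambda:L\to C_p$, then $(B0)_+\circ\tau$ is the map $(p,\,t_p\circ B\lambda)$ into $\Sp$. So, after adjusting the coefficient of $(B0)_+$, the matrix has the form required in Lemma \ref{lemma:finite}.

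In general, by repeating terms and inserting zero maps we can write
$$\delta=1-\sum_{n\ge0}(B\theta_n^+-B\theta_n^-),\qquad
\alpha=\sum_{p\in\Pi}\sum_{n\ge0}t_p\circ(B\lambda^+_{p,n}-B\lambda^-_{p,n}).$$
For each generator $b$ choose $n_b\ge0$ such that all these homomorphisms with $n>n_b$ kill $b$. Let $L'$ be the admissible group with generators $(b,n)$, $0\le n\le n_b$, where $(b,n)$ has the same order as $b$. Identify $b$ with $(b,0)$. Define homomorphisms on $L'$ by
$$\sigma(b,n)=(b,n+1),\qquad\theta^\pm(b,n)=\theta_n^\pm(b),\qquad\lambda_p^\pm(b,n)=\lambda_{p,n}^\pm(b),$$
with $(b,n_b+1)=0$. The finite case applies to $L'$ with
$$\delta'=1-B\sigma-B\theta^++B\theta^-,\qquad\alpha'=\sum_{p\in\Pi}t_p\circ(B\lambda_p^+-B\lambda_p^-).$$
The map $1-B\sigma$ is an equivalence of $BL'$ with inverse $\sum_nB\sigma^n$. Precomposing $\delta'$ and $\alpha'$ with this inverse does not change the cone. On $L$ we have $\theta^\pm\sigma^n=\theta_n^\pm$ and $\lambda_p^\pm\sigma^n=\lambda_{p,n}^\pm$. So the new matrix restricts to the given one on $\Sp\vee BL$. Since $\theta^\pm$ take values in $L$, it induces the identity on $BL'/BL$. The two cones are therefore equivalent.
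\end{proof}

Consider countable abelian groups $K_0,K_1$ and an element $u\in K_0$, subject to the following conditions.
\begin{enumerate}
\item[(R1)] The element $u$ lies in a direct summand $N$ of $K_0$ such that $N/\ZZ u$ is a torsion group with finitely many nonzero primary components.
\item[(R2)] If $u$ has infinite order, then $K_1$ has a direct summand $\ZZ$.
\end{enumerate}

\begin{prop}\label{prop:main}
If \textup{(R1)} and \textup{(R2)} hold, then there is a nuclear pair $(G,P)$, with $G$ infinite, whose boundary quotient has $(\KK_0,[1]_0,\KK_1)\cong(K_0,u,K_1)$.
\end{prop}

\begin{proof}
Write $K_0=N\oplus M_0$ and $N/\ZZ u=N'=\bigoplus_{p\in\Pi}N'_p$. If $u$ has finite order, let $a$ be that order and put $M_1=K_1$. Otherwise let $a=0$ and write $K_1=\ZZ\oplus M_1$. Choose injective endomorphisms $R_0$, $R_1$ and $R_p$ ($p\in\Pi$) of $\ZZ^{(\NN)}$ with cokernels $M_0$, $M_1$ and $N_p'$.

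Let $L$ have generators $e_m,f_m,g_m$ of infinite order and $b_{p,m}$ of order $p$, for $m\in\NN$ and $p\in\Pi$. In (\ref{equ:split}) consider the summands
$$E_1=\bigvee_mB\langle e_m\rangle,\qquad E_0=\bigvee_mB\langle f_m\rangle\wedge B\langle g_m\rangle,\qquad E_p=\bigvee_mB\langle b_{p,m}\rangle .$$
Thus $E_1$ is a wedge of circles and $E_0$ is a wedge of $2$-spheres.

The endomorphism sending $e_m$ to $e_l$ and killing the other generators induces a matrix unit on $E_1$, and zero on all other summands. In the same way, $b_{p,m}\mapsto jb_{p,l}$ gives a matrix on $E_p$ with a single nonzero entry, induced by $j\in\operatorname{Aut}(C_p)$. To get a matrix unit on $E_0$, take the map induced by $(f_m,g_m)\mapsto(f_l,g_l)$ and subtract those induced by $f_m\mapsto f_l$ and by $g_m\mapsto g_l$. Column-finite matrices give locally finite families.

Let $\nu:BC_p\to BC_p$ be the sum of the maps induced by the $p-1$ automorphisms of $C_p$. By the last paragraph, Lemma \ref{lemma:infinite} applies to
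$$\delta=\begin{cases}R_1&\text{on }E_1,\\ R_0&\text{on }E_0,\\ R_p\otimes\nu+1\otimes(p-1-\nu)&\text{on }E_p,\\ 1&\text{on the other summands.}\end{cases}$$
We let $\alpha$ be $d_{p,m}t_p$ on $B\langle b_{p,m}\rangle$ and zero elsewhere. The integers $d_{p,m}$ will be chosen below. Let $D$ be the wedge of the fibres of the maps $\delta|_{E_p}$. The resulting spectrum $\XX(G,P)$ is the wedge of a Moore spectrum for $M_1$ in degree $1$, a Moore spectrum for $M_0$ in degree $2$, and the cone $\mathfrak Y$ of
$$(a,\alpha|_D):\Sp\vee D\longrightarrow\Sp .$$
The unit lies in $\mathfrak Y$. It remains to compute $KU_*(\mathfrak Y)$.

Recall the universal coefficient sequence \cite{Y75}, for any spectrum $E$:
$$0\to\Ext(KU_{j-1}(E),\ZZ)\to KU^j(E)\to\Hom(KU_j(E),\ZZ)\to0.$$
On $p$-groups we identify $\Ext(-,\ZZ)$ with $\Hom(-,\ZZ/p^\infty)$. By \cite{A61}, $KU^1(BC_p)=0$, and $KU^0(BC_p)$ is free over the $p$-adic integers on the classes $\zeta-1$, where $\zeta$ runs over the nontrivial characters of $C_p$. The groups $KU_*(BC_p)$ are $p$-groups, so $KU_0(BC_p)=0$ and $KU_{-1}(BC_p)\cong(\ZZ/p^\infty)^{p-1}$.

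The transfer in $K$-theory is induction of representations. So the class of $t_p$ in $KU^0(BC_p)$ is $\sum_\zeta(\zeta-1)$, which generates the image of the idempotent $\nu/(p-1)$ over the $p$-adic integers. Dually, $t_p$ is a character of $KU_{-1}(BC_p)$ that maps the image of this idempotent isomorphically onto $\ZZ/p^\infty$.

On the corresponding summand $\ZZ^{(\NN)}\otimes\ZZ/p^\infty$ of $KU_{-1}(E_p)$, the map $\delta$ is $(p-1)R_p\otimes1$. This is surjective, with kernel $\operatorname{Tor}(N_p',\ZZ/p^\infty)=N_p'$. On the complementary summand $\delta$ is the invertible scalar $p-1$. Hence
$$KU_0(D)=0,\qquad KU_{-1}(D)=N',\qquad KU^0(D)=\Ext(N',\ZZ).$$

View $d_p=(d_{p,m})_m$ as a homomorphism from the domain of $R_p$ to $\ZZ$. The $p$-component of the class of $\alpha|_D$ is the restriction of $d_p\otimes1$ to $N'_p$. Every character $N'_p\to\ZZ[\frac1p]/\ZZ$ has this form: lift it to a homomorphism $\ZZ^{(\NN)}\to\ZZ[\frac1p]$ and compose with $R_p$. So we can give $\alpha|_D$ any class in $\Ext(N',\ZZ)$.

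The cone of $\alpha|_D$ has $KU_1=0$, and its $KU_0$ is an extension
$$0\to\ZZ\to\tilde N\to N'\to0,$$
in which $\ZZ$ is generated by the unit. Up to sign, the class of this extension is that of $\alpha|_D$. The map $\Ext(N',\ZZ)\to\Ext(N',\ZZ/a)$ is onto. So we can arrange that $\tilde N/a\ZZ\cong N$, with the unit going to $u$. Finally, $\mathfrak Y$ is obtained by coning off $a$ times the unit. Thus $KU_0(\mathfrak Y)=N$, while $KU_1(\mathfrak Y)$ is $0$ if $a\ne0$ and $\ZZ$ if $a=0$. Proposition \ref{prop:KU} finishes the proof.
\end{proof}

Combining these results with the classification of Kirchberg algebras gives the main theorem.

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item Every Kirchberg algebra is stably isomorphic to $C^*_Q(G,P)$ for a nuclear quasi-lattice ordered group $(G,P)$.
\item A unital Kirchberg algebra is isomorphic to such a boundary quotient whenever $(\KK_0,[1]_0,\KK_1)$ satisfies \textup{(R1)} and \textup{(R2)}. This holds if $\KK_0$ is a torsion group. It also holds if the $K$-theory is finitely generated, unless $[1]_0$ has infinite order and $\KK_1$ is finite. In particular it holds for every purely infinite simple Cuntz--Krieger algebra.
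\item There are unital Kirchberg algebras, with any prescribed $\KK_1$, that are not isomorphic to the boundary quotient of any quasi-lattice ordered group.
\item Let $n\ge0$. The orders of $[1]_0$ in the boundary quotients that are Kirchberg algebras and have $\chi(P)=n$ are exactly the divisors of $n$ if $n\ge1$, and only $\infty$ if $n=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion of (2) follows from Proposition \ref{prop:main}, Lemma \ref{lemma:simple}, Proposition \ref{prop:KU} and the Kirchberg--Phillips theorem \cite{P00}. If $\KK_0$ is torsion, let $N$ be the sum of its primary components at the primes dividing the order of $u=[1]_0$. If $\KK_0$ is finitely generated, let $N$ be the preimage of the torsion subgroup of $\KK_0/\ZZ u$. For a Cuntz--Krieger algebra the two $K$-groups are finitely generated of equal rank, so (R2) holds.

For $u=0$ both conditions hold for all $K_0$ and $K_1$, with $N=0$. Since Kirchberg algebras are classified up to stable isomorphism by their $K$-groups, this proves (1). Every triple $(K_0,u,K_1)$ is the invariant of a unital Kirchberg algebra, so (3) follows from Remark \ref{rem:no}.

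In (4), Proposition \ref{prop:unit}(1) shows that no other orders occur. Let $d$ divide $n\ge1$. By (2) there is a nuclear pair $(G_1,P_1)$ whose boundary quotient $A_1$ is the Kirchberg algebra with invariant $(\ZZ,n/d,\ZZ)$. It has $\chi(P_1)=0$, which settles the case of Euler characteristic zero. Now take its direct product $(G,P)$ with $(\FF_{n+1},\FF_{n+1}^+)$. The boundary is the product of the two boundaries. So Lemma \ref{lemma:pi0} gives $\ZZ/\chi(P)\cong\ZZ\otimes\ZZ/n$, that is, $\chi(P)=n$. The boundary quotient is the Kirchberg algebra $A_1\otimes\OO_{n+1}$. By the K\"unneth formula its unit is the element $n/d$ of a subgroup $\ZZ/n$ of $\KK_0$, and this element has order $d$.
\end{proof}

\end{document}
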